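\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sol}{\mathcal{S}}
\newcommand{\sd}{\mathbin{\vartriangle}}
\newcommand{\RR}{\textsc{RR}}
\newcommand{\CRR}{\textsc{Comb.\,RR}}
\DeclareMathOperator{\dist}{dist}

\title{On the Complexity of Recoverable Robust Optimization:\\ A Proof without Blow-Up Gadgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In recoverable robust optimization, a solution may be repaired to a limited extent once its costs are known.
Gr\"une and Wulf showed that, under discrete budgeted uncertainty, this makes more than twenty classical problems $\Sigma^p_3$-complete for the addition, deletion and Hamming distances.
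Their proof uses two new kinds of reduction and seven blow-up gadgets, each with its own distance analysis.
We give a simpler proof in which no gadget is blown up.
We copy variables once, in the formula, and then apply ordinary NP-hardness reductions.
All we need from such a reduction is that changing one variable changes a bounded number of solution elements.
This property is transitive and serves the three distances at once.
We also derive the meta-theorem of Gr\"une and Wulf directly from the Cook--Levin theorem, without an intermediate $\Sigma^p_3$-complete problem.
\end{abstract}

\section{Introduction}

Plans often have to be made before their costs are known, and can be revised only slightly afterwards.
\emph{Recoverable robust optimization} \cite{LLMS} models this situation by
\[
 \min_{S_1}\quad \max_{c_2}\quad \min_{S_2:\ \dist(S_1,S_2)\le\kappa}\ c_1(S_1)+c_2(S_2).
\]
Alice commits to a solution $S_1$, Bob reveals a cost function $c_2$, and Alice moves to a nearby solution $S_2$.
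Under discrete budgeted uncertainty \cite{BS}, Bob may raise the costs of at most $\Gamma$ elements.
Gr\"une and Wulf \cite{GW} proved that this game is $\Sigma^p_3$-complete for a long list of nominal problems.
Unless $\mathrm{NP}=\Sigma^p_3$, these games therefore have no efficiently constructible compact integer programs.

\medskip\noindent\textbf{The role of blow-up gadgets.}
To simulate $\exists x\,\forall y\,\exists z$, a reduction must stop Alice from revising $x$ after she has seen $y$.
In \cite{GW} this is achieved by a \emph{blow-up reduction}, in which two solutions are close if and only if they encode the same $x$.
The main theorem of \cite{GW} says that such a reduction implies $\Sigma^p_3$-hardness.
To apply it, gadgets are designed for seven problems, and the largest distance between solutions with the same $x$ is estimated for each of them.
Since blow-up reductions do not compose, the other problems are reached by a second kind of reduction.

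\medskip\noindent\textbf{Our results.}
We reprove the main theorem of \cite{GW} for every distance measure (Theorem~\ref{thm:main}).
We also reprove $\Sigma^p_3$-completeness for all problems and all three distances considered there (Theorem~\ref{thm:list}).
Two observations shorten the argument.

First, the two halves of the blow-up condition can be obtained separately, and neither needs a gadget.
Copy every $x$-variable $N$ times \emph{in the formula}.
Under any reduction that embeds the literals, solutions with different $x$ are now at distance at least $N$.
In the other direction it is unnecessary to control \emph{all} solutions with the same $x$, because Alice chooses which ones she plays.
One solution per assignment is enough, provided it depends on the assignment in a Lipschitz manner.
Ordinary reductions from formulas with bounded occurrences have this property, and the value of the Lipschitz constant never has to be computed.

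Second, Bob's quantifier can be encoded so that he has no illegal moves.
Alice must set exactly $m$ out of $2m$ variables to true, and the formula reads $y$ from the first $m$ of them.
Every such choice encodes some $y$, and Bob can force any $y$ by blocking $m$ variables.

The only hardness result we use is the Cook--Levin theorem.
All nominal reductions are given with proofs.
When passing to cost functions we make explicit a tightness hypothesis that the argument in \cite{GW} also needs, and we verify it for every problem on the list (see the remark after Lemma~\ref{lem:cost}).

\subsection{Related Work}

Goerigk, Lendl and Wulf \cite{GLW} proved $\Sigma^p_3$-hardness for recoverable independent set, vertex cover and TSP.
Their problem \textsc{R-Adj-Sat} is the starting point of \cite{GW}.
Its hardness proof represents each universal bit by two blockable variables and adds a gadget that punishes Bob for cheating.
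We keep their pairs of variables and drop the gadget.
Jackiewicz, Kasperski and Zieli\'nski \cite{JKZ} treat shortest paths under the deletion and Hamming distances.

Lifting NP-hardness proofs to higher levels of the hierarchy goes back to Johannes \cite{Joh}.
We use the framework of Gr\"une and Wulf \cite{SSP}, which has since been extended to further multilevel models \cite{GJOW} and to linear objectives by means of tight reductions \cite{GOW}.
Making $x$ too expensive to change is the idea of \cite{GW}, where variables are copied in the special case of \textsc{3Sat}.
Our way of translating strategies along an embedding also follows \cite{GW}.

The closest precursor of our use of locality is the gadget framework of Gr\"une \cite{Gru}.
It concerns the Hamming distance under other scenario models, and requires removable gadgets and modular solution sizes.
Bounding the effect of one variable is also familiar from L-reductions \cite{PY}.
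The cycles of copies in Section~\ref{sec:lip} are Tovey's \cite{Tov}.
The nominal reductions are classical or small variations of classical ones, and are credited where they appear.

\section{Preliminaries}

A language $L$ is in $\Sigma^p_3$ if there are a polynomial-time predicate $R$ and a polynomial $m=m(|w|)\ge1$ with
\begin{equation}\label{eq:sigma}
 w\in L\iff \exists x\in\{0,1\}^m\ \forall y\in\{0,1\}^m\ \exists z\in\{0,1\}^m:\ R(w,x,y,z),
\end{equation}
see \cite{Sto,Wra}.
Hardness refers to polynomial-time many-one reductions.
We identify an assignment with its set of true literals, and write $c(S)=\sum_{u\in S}c(u)$.

We use the Cook--Levin theorem \cite{Cook} in the following standard form.
Let $P$ be a polynomial-time predicate.
From $w$ and a number $n$ in unary, one can compute in polynomial time a 3CNF formula with $n$ designated variables, such that an assignment $u$ of these variables extends to a satisfying assignment if and only if $P(w,u)$ holds.

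\section{Framework}

The following notions are from \cite{SSP}.

\begin{definition}[SSP and LOP Problems]
A \emph{subset search problem} (SSP) assigns to each instance $I$ a finite universe $\U(I)$ and a family $\sol(I)\subseteq 2^{\U(I)}$ of \emph{solutions}.
A \emph{linear optimization problem} (LOP) assigns to $I$ a universe, a family $\F(I)\subseteq2^{\U(I)}$ of \emph{feasible sets}, costs $d:\U(I)\to\Z$ and a threshold $t\in\Z$.
It is an SSP problem with $\sol(I)=\{S\in\F(I):d(S)\le t\}$.
The problem is \emph{in NP} if the universe, $d$ and $t$ can be computed, and membership in $\F(I)$ and $\sol(I)$ can be tested, in polynomial time.
\end{definition}

For a CNF formula, the universe is the set of literals and the solutions are the satisfying assignments.
Maximization is expressed by negative costs.
We call an LOP instance \emph{tight} if $d(S)\ge t$ for all $S\in\F(I)$.
An SSP problem without an objective is regarded as an LOP problem with $\F=\sol$, $d=0$ and $t=0$, so all its instances are tight.

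\begin{definition}[Embedding and Lift]
An \emph{embedding} of an instance $I$ into an instance $I'$ is an injection $f:\U(I)\to\U(I')$ with
\[
 \{f^{-1}(S'):S'\in\sol(I')\}=\sol(I).
\]
A \emph{lift} for $f$ is a map $\lambda:\sol(I)\to\sol(I')$ with $f^{-1}(\lambda(S))=S$ for all $S\in\sol(I)$.
An \emph{SSP reduction} computes $I'$ and an embedding $f$ from $I$ in polynomial time.
\end{definition}

Every embedding has a lift.
Lifts appear only in the analysis and need not be efficiently computable.

\section{Recoverable Robust Problems}

The definitions of this section are those of \cite{GW}.

\begin{definition}[Recoverable Robust Problem]
Let $\Pi$ be an LOP problem.
An instance of $\RR$-$\Pi$ consists of an instance $I$ of $\Pi$, functions $c_1,\underline c,\overline c:\U(I)\to\Z$ with $\underline c\le\overline c$, and numbers $\Gamma,\kappa\in\N_0$ and $t_{\mathit{RR}}\in\Z$.
Let $C_\Gamma$ contain the functions obtained from $\underline c$ by switching at most $\Gamma$ values to $\overline c$.
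The question is whether
\[
 \min_{S_1\in\F(I)}\ \max_{c_2\in C_\Gamma}\ \min_{\substack{S_2\in\F(I)\\ \dist(S_1,S_2)\le\kappa}} c_1(S_1)+c_2(S_2)\ \le\ t_{\mathit{RR}}.
\]
\end{definition}

\subsection{Distance Measures}

A \emph{distance measure} is a non-negative, polynomial-time computable function of two sets.
It vanishes on equal sets, and is unaffected by renaming elements or by adding a new element to both sets.
The three \emph{standard distances} from $S_1$ to $S_2$ are the addition distance $|S_2\setminus S_1|$, the deletion distance $|S_1\setminus S_2|$ and the Hamming distance $|S_1\sd S_2|$.
Each of them satisfies
\begin{equation}\label{eq:sandwich}
 \min\{|S_1\setminus S_2|,\ |S_2\setminus S_1|\}\ \le\ \dist(S_1,S_2)\ \le\ |S_1\sd S_2|.
\end{equation}

\subsection{Combinatorial Recoverable Robust Problems}

\begin{definition}[Combinatorial Recoverable Robust Problem]
Let $\Pi$ be an SSP problem.
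An instance of $\CRR$-$\Pi$ is a tuple $(I,B,\Gamma,\kappa)$ with $B\subseteq\U(I)$.
A \emph{blocker} is a set $B'\subseteq B$ with $|B'|\le\Gamma$.
Given $S_1\in\sol(I)$, a \emph{reply} to $B'$ is a solution $S_2\in\sol(I)$ with $S_2\cap B'=\emptyset$ and $\dist(S_1,S_2)\le\kappa$.
The question is whether some $S_1\in\sol(I)$ is \emph{winning}, that is, has a reply to every blocker.
\end{definition}

\subsection{Containment in $\Sigma^p_3$}

If $\Pi$ is in NP, then $\RR$-$\Pi$ and $\CRR$-$\Pi$ are in $\Sigma^p_3$.
Indeed, each of the three moves is a subset of the universe, and the outcome can be checked in polynomial time.

\section{A Sufficient Condition for Hardness}

We want Alice to be unable to change a given set $X$ of variables, and able to change all others.
The first requirement concerns all solutions, but the second concerns only those she decides to use.

\begin{definition}[Locking Reduction]
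A \emph{locking reduction} to $\Pi$ with respect to $\dist$ is a polynomial-time algorithm that receives a 3CNF formula $\varphi$ and a set $X$ of its variables.
It outputs an instance $I$ of $\Pi$, an embedding $f$ of $\varphi$ into $I$, and $\kappa\in\N_0$ such that:
\begin{enumerate}
 \item[(L1)] If $S,T\in\sol(I)$ and $\dist(S,T)\le\kappa$, then $f^{-1}(S)$ and $f^{-1}(T)$ agree on $X$.
 \item[(L2)] Some lift $\lambda$ satisfies $\dist(\lambda(A),\lambda(A'))\le\kappa$ whenever $A,A'\in\sol(\varphi)$ agree on $X$.
\end{enumerate}
\end{definition}

A \emph{blow-up SSP reduction} in the sense of \cite{GW}, applied with the literals of $X$ as blow-up literals, is such an algorithm in which (L1) is an equivalence.
Then (L2) holds for every lift, so every blow-up SSP reduction is a locking reduction.

\begin{theorem}\label{thm:main}
Let $\dist$ be any distance measure.
If there is a locking reduction to an SSP problem $\Pi$, and in particular if $\Pi$ is blow-up SSP reducible from \textsc{3Sat}, then $\CRR$-$\Pi$ is $\Sigma^p_3$-hard.
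\end{theorem}

\begin{proof}
Let $L$ be as in \eqref{eq:sigma} and let $w$ be an input.
Take variables $X=\{x_1,\dots,x_m\}$, $Y=\{y_1,\dots,y_{2m}\}$ and $Z=\{z_1,\dots,z_m\}$.
By the Cook--Levin theorem we can compute a 3CNF formula $\varphi$ such that an assignment $(x,y,z)$ extends to a satisfying assignment if and only if
\begin{equation}\label{eq:phi}
 y\text{ has exactly $m$ ones}\quad\text{and}\quad R\bigl(w,x,(y_1,\dots,y_m),z\bigr).
\end{equation}
Apply the locking reduction to $(\varphi,X)$ to obtain $I,f,\kappa$.
Let $B=f(Y)$ be the image of the positive $Y$-literals, and let $\Gamma=m$.
We show that $w\in L$ if and only if $(I,B,\Gamma,\kappa)$ has a winning solution.

Suppose that $w\in L$, with witness $x$.
A blocker $B'$ leaves at least $m$ variables of $Y$ unblocked.
Set $m$ of these to one and the rest of $Y$ to zero.
By the choice of $x$, some $z$ satisfies \eqref{eq:phi}.
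So there is a satisfying assignment $A_{B'}$ that extends $x$ and for which $f(A_{B'})$ avoids $B'$.
By (L2), $\lambda(A_\emptyset)$ is winning, with reply $\lambda(A_{B'})$ to $B'$.

Conversely, let $S_1$ be winning, and let $x$ be the assignment of $X$ in $f^{-1}(S_1)$.
Given $u\in\{0,1\}^m$, let $y=(u_1,\dots,u_m,1-u_1,\dots,1-u_m)$ and block the $m$ elements $f(y_i)$ with $y_i=0$.
If $S_2$ is a reply, then $f^{-1}(S_2)$ satisfies $\varphi$, and it extends $x$ by (L1).
Its $Y$-part has $m$ ones and vanishes wherever $y$ does, so it equals $y$.
By \eqref{eq:phi}, $R(w,x,u,z)$ holds for some $z$.
Hence $w\in L$.
\end{proof}

On tight instances, blocking an element can be simulated by raising its cost by one.

\begin{lemma}\label{lem:cost}
Let $I$ be a tight instance of an LOP problem $\Pi$.
Then the instance $(I,B,\Gamma,\kappa)$ of $\CRR$-$\Pi$ is equivalent to the instance of $\RR$-$\Pi$ with the same $I,\Gamma,\kappa$ and
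\[
 c_1=\underline c=d,\qquad \overline c=d+\mathbf 1_B,\qquad t_{\mathit{RR}}=2t.
\]
In particular, if $\Pi$ is in NP and has a locking reduction with tight outputs, then $\RR$-$\Pi$ is $\Sigma^p_3$-complete.
\end{lemma}

\begin{proof}
The scenarios are the functions $d+\mathbf 1_{B'}$ for the blockers $B'$.
For feasible $S_1,S_2$, the objective is $d(S_1)+d(S_2)+|S_2\cap B'|$, and its three terms are at least $t$, $t$ and $0$.
So it is at most $2t$ if and only if $S_1,S_2\in\sol(I)$ and $S_2\cap B'=\emptyset$.
\end{proof}

\noindent\textit{Remark.}
The November 2024 version of \cite{GW} states the abstract cost version without mentioning tightness.
Its proof infers $S_1,S_2\in\sol(I)$ from $d(S_1)+d(S_2)\le2t$, which is valid for tight instances but not in general.
We make no claim about $\RR$-$\Pi$ for abstract reductions with non-tight outputs.
This affects neither Theorem~\ref{thm:main} nor any of the concrete problems.

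\section{Lipschitz Reductions: Locking without Gadgets}\label{sec:lip}

We now obtain locking reductions from reductions that know nothing about $X$, $\kappa$ or the distance measure.
Call a non-empty CNF formula \emph{sparse} if each clause has two or three literals, on distinct variables, and each literal occurs in one or two clauses.

\begin{definition}[Lipschitz Reduction]
An embedding is \emph{$c$-Lipschitz} if it has a lift $\lambda$ with
\[
 |\lambda(S)\sd\lambda(T)|\le c\,|S\sd T|\qquad\text{for all solutions }S,T.
\]
A \emph{Lipschitz reduction} to $\Pi$ is an SSP reduction from sparse formulas to $\Pi$ whose embeddings are $c$-Lipschitz for a fixed integer $c\ge1$.
\end{definition}

Embeddings compose, and so do their lifts.
Thus a $c$-Lipschitz embedding followed by a $c'$-Lipschitz embedding is $cc'$-Lipschitz.

\begin{theorem}\label{thm:lip}
If there is a Lipschitz reduction to $\Pi$, then there is a locking reduction to $\Pi$ that works for all three standard distances.
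It only outputs instances produced by the Lipschitz reduction.
\end{theorem}

\begin{proof}
Let $\varphi$ have $n$ variables, and let $r\ge2$ bound the number of occurrences of each variable.
Put
\[
 \kappa=2cnr\qquad\text{and}\qquad N=\kappa+1.
\]
Introduce copies $v^1,v^2,\dots$ of every variable $v$, namely $N$ copies if $v\in X$ and $r$ copies otherwise.
Replace the $j$-th occurrence of $v$ by $v^j$, keeping its sign.
Add the two-literal clauses that express the cycle of implications $v^1\to v^2\to\dots\to v^1$ through all copies.
The resulting formula $\psi$ is sparse and has polynomial size.
Its satisfying assignments are exactly the assignments $\hat A$, for $A\in\sol(\varphi)$, that give each copy the value of its original.

Let the Lipschitz reduction embed $\psi$ into $I$ by $h$, with $c$-Lipschitz lift $\mu$.
Then $f(\ell)=h(\ell^1)$ embeds $\varphi$ into $I$, with lift $\lambda(A)=\mu(\hat A)$.

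(L1) Suppose that $f^{-1}(S)$ and $f^{-1}(T)$ disagree on $x\in X$.
One of $S,T$ contains all $N$ elements $h(x^j)$ and none of the $N$ elements $h(\overline x^j)$, and the other does the opposite.
By \eqref{eq:sandwich}, $\dist(S,T)\ge N>\kappa$.

(L2) If $A$ and $A'$ agree on $X$, then $|\hat A\sd\hat A'|\le2nr$.
By \eqref{eq:sandwich}, $\dist(\lambda(A),\lambda(A'))\le2cnr=\kappa$.
\end{proof}

\subsection{Lipschitz Reductions for Various Problems}\label{sec:various}

The Lipschitz property can usually be read off from a construction.
Call a lift \emph{local} if it decides each element of the new universe by inspecting some elements of the old one, and each old element is inspected for only a bounded number of new ones.
A local lift is Lipschitz.
The simplest case is an \emph{exact} embedding, in which the new solutions are precisely the sets $f(S)\cup S_0$ for a fixed set $S_0$ outside the image of $f$.
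Exact embeddings are $1$-Lipschitz, and correspond to the blow-up preserving reductions of \cite{GW}.

We illustrate this with the textbook reduction to independent set and vertex cover \cite{GJ}.
Let $\psi$ be sparse.
The graph $G=(V,E)$ has a vertex for each literal, and a vertex $(C,\ell)$ for each clause $C$ and each $\ell\in C$.
The sets $\{x,\overline x\}$ and $\{(C,\ell):\ell\in C\}$ form cliques $K_1,\dots,K_\alpha$, which partition $V$.
In addition, $(C,\ell)$ is adjacent to $\overline\ell$.
Every vertex has degree two or three.

\medskip\noindent\textbf{Independent set and clique.}
We ask for an independent set of $G$ of size at least $\alpha$.
None is larger than $\alpha$, so the instance is tight, and a solution has one vertex in each $K_j$.
Its literal vertices form an assignment.
If it contains $(C,\ell)$, then it omits $\overline\ell$ and so contains $\ell$.
Hence the assignment satisfies $\psi$.
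Conversely, a satisfying assignment is lifted by adding, for each clause $C$, the vertex $(C,\ell)$ of its first true literal.
So $f(\ell)=\ell$ is an embedding.
The lift is local, since a literal lies in at most two clauses.
Passing to the complement graph gives an exact embedding into a tight clique instance.

\medskip\noindent\textbf{Vertex cover.}
We ask for a vertex cover of $G$ of size at most $\tau=|V|-\alpha$.
Vertex covers are the complements of independent sets.
So the instance is tight, $f(\ell)=\overline\ell$ is an embedding, and the complement of the previous lift is a local lift.

\medskip
The other constructions are in Appendix~\ref{app}, and are arranged as follows.

\begin{center}
\begin{tabular}{l|l}
From & To\\\hline
sparse formula & \textsc{Sat}, \textsc{3Sat}, independent set, vertex cover, directed Hamiltonian path\\
independent set & clique, subset sum, disjoint paths\\
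vertex cover & other covering problems, location problems, Steiner tree\\
subset sum & knapsack, partition, scheduling\\
directed Hamiltonian path & other Hamiltonian problems, TSP
\end{tabular}
\end{center}

\begin{theorem}\label{thm:list}
For each standard distance, $\CRR$-$\Pi$ and $\RR$-$\Pi$ are $\Sigma^p_3$-complete when $\Pi$ is any of the following:
\textsc{Sat}, \textsc{3Sat}, vertex cover, dominating set, set cover, hitting set, feedback vertex set, feedback arc set, uncapacitated facility location, $p$-center, $p$-median, independent set, clique, subset sum, knapsack, partition, two-machine scheduling, directed or undirected Hamiltonian path or cycle, TSP, $k$ vertex-disjoint directed paths for any $k\ge2$, and Steiner tree.
\end{theorem}

\begin{proof}
All these problems are in NP, which gives containment.
For each of them except partition and scheduling, the constructions above and in Appendix~\ref{app} compose to a Lipschitz reduction with tight outputs.
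Theorems~\ref{thm:lip} and~\ref{thm:main} and Lemma~\ref{lem:cost} then give hardness.
The solution families of partition and scheduling are closed under complementation.
These two cases are deduced from subset sum in Appendix~\ref{app:num}.
\end{proof}

\section{Conclusion}

The $\Sigma^p_3$-hardness of these recoverable robust problems comes from one padding step in the formula, together with the locality of ordinary NP-hardness reductions.
The same instances work for all three standard distances, and cost deviations of $0$ and $1$ suffice.
To add a problem to the list, it is enough to give a Lipschitz embedding of one of the instance families used here into tight instances of that problem.
It remains open whether a hypothesis of this kind can be avoided, that is, whether an arbitrary SSP reduction from \textsc{3Sat} already implies $\Sigma^p_3$-hardness.

\appendix
\section{Lipschitz Reductions for the Remaining Problems}\label{app}

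Throughout, $\psi$ is a sparse formula, and $G=(V,E)$, $K_1,\dots,K_\alpha$ and $\tau$ are as in Section~\ref{sec:various}.
We use the same universes as \cite{GW}.
Tightness has to be checked only for problems with a linear objective.
As in \cite{GW}, the three location problems are treated as SSP problems, since their objectives are not linear.

\subsection{Satisfiability}

For \textsc{Sat}, take $\psi$ itself.
For \textsc{3Sat}, take a new variable $u$ and replace each two-literal clause $C$ by $C\lor u$ and $C\lor\overline u$.
The identity on the old literals is an embedding, and setting $u$ to false is a local lift.

\subsection{Covering and Location Problems}

The first four constructions follow \cite{Karp,GW}, and all start from the vertex cover instance $(G,\tau)$.

\medskip\noindent\textbf{Set cover, hitting set, feedback vertex set.}
For set cover, the ground set is $E$, and each $v\in V$ gives the set of edges at $v$.
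These sets are distinct, as all degrees are at least two.
For hitting set, the sets to be hit are the edges of $G$.
For feedback vertex set, replace each edge by two opposite arcs.
In each case the feasible sets are the vertex covers of $G$.
With size bound $\tau$, the embedding is exact and the instance is tight.

\medskip\noindent\textbf{Facility location, $p$-center, $p$-median.}
The universe is the set $V$ of facilities, and the clients are the edges.
Serving $e$ from $v$ costs $0$ if $v\in e$, and $\tau+1$ otherwise.
For facility location, use opening costs $1$ and total cost bound $\tau$.
For the other two, use $p=\tau$ and service cost bound $0$.
The solutions are exactly the vertex covers of size at most $\tau$.

\medskip\noindent\textbf{Dominating set.}
For each edge $e$, add two \emph{private} vertices, each adjacent only to the ends of $e$.
Let $f(v)=v$.
Every vertex cover of $G$ is dominating, since $G$ has no isolated vertex.
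A dominating set that contains neither end of $e$ contains both private vertices of $e$.

\medskip\noindent\textbf{Feedback arc set.}
Replace each vertex $v$ by an arc $f(v)=(v^-,v^+)$.
For each edge $vw$, add two paths of length two from $v^+$ to $w^-$ and two from $w^+$ to $v^-$, with new middle vertices.
Their arcs are \emph{private} to $vw$.
Every cycle uses $f(v)$ and $f(w)$ for some edge $vw$, so the image of a vertex cover is feasible.
A feasible set that contains neither $f(v)$ nor $f(w)$ must cut both paths in one of the two directions, and so contains two private arcs of $vw$.

\medskip
In the last two constructions the size bound is $\tau$, and one count finishes both.
Let $F$ be feasible, and suppose that $W=f^{-1}(F)$ leaves $j$ edges of $G$ uncovered.
Then $|W|+j\ge\tau$, and so $|F|\ge|W|+2j\ge\tau+j$.
Hence the instance is tight, and $|F|\le\tau$ forces $j=0$ and $F=f(W)$.
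So both embeddings are exact.

\medskip\noindent\textbf{Steiner tree.}
The universe is the edge set of the following graph, a variant of the one in \cite{Karp}.
Its terminals are a root $\rho$ and the elements of $E$, and its Steiner vertices are the elements of $V$.
Join $\rho$ to each $v\in V$ at cost $1$, and join each $e\in E$ to both its ends at cost $2$.
The cost bound is $2|E|+\tau$, and $f(v)=\rho v$.

The Steiner vertices of a tree that contains all terminals form a vertex cover $W$ of $G$.
The tree has $|E|+|W|$ edges, of which at least $|E|$ cost $2$.
Its cost is therefore at least $2|E|+|W|\ge2|E|+\tau$, so the instance is tight.
At equality, $|W|=\tau$ and exactly $|W|$ edges cost $1$, so these are the edges $f(W)$.
Conversely, a cover $W$ of size $\tau$ is lifted by taking $f(W)$ and attaching each $e$ to its first end in $W$.
This lift is local because $G$ has bounded degree.

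\subsection{Number Problems}\label{app:num}

Here the universe is the set of numbers, items or jobs.
We use the digit and balancing constructions of \cite{Karp}.

\medskip\noindent\textbf{Subset sum and knapsack.}
Write numbers in base $4$, with one digit for each clique $K_j$ and one for each edge of $G$.
For $v\in V$, the number $a_v$ has ones at the clique of $v$ and at the edges at $v$.
For $e\in E$, the number $a_e$ has a single one, at $e$.
These numbers are distinct.
The target $M$ has a one in every digit.

At most three numbers have a one in any given digit, so there are no carries.
A set therefore sums to $M$ if and only if it contains one $a_v$ from each clique and, for each edge $e=vw$, exactly one of $a_v,a_w,a_e$.
So $f(v)=a_v$ embeds the independent set instance.
The lift adds $a_e$ for each edge $e$ with no chosen end, and is local.

For knapsack, use each number as both weight and profit, and use $M$ as both capacity and required profit.
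The embedding is exact and the instance is tight.

\medskip\noindent\textbf{Partition and scheduling.}
In \eqref{eq:sigma} we may assume, by adding a dummy bit, that $R$ holds only if $x_1=1$.
Let $(I,B,\Gamma,\kappa)$ be the subset sum instance that the proofs of Theorems~\ref{thm:main} and~\ref{thm:lip} then produce.
We have $\Gamma\ge1$.
Every solution of $I$ contains the $\kappa+1$ elements $h(x_1^j)$ and omits the $\kappa+1$ elements $h(\overline x_1^j)$.

Let $\sigma$ be the sum of all numbers of $I$.
Comparing digits shows that $\sigma>2M$.
Add the numbers $p=2\sigma-M$ and $q=\sigma+M$, which are new and distinct because $p>q>\sigma$.
A solution of the resulting partition instance $I'$ is a set of sum $2\sigma$, and contains exactly one of $p,q$.
So the solutions are the \emph{plain} sets $S\cup\{p\}$ with $S\in\sol(I)$, and their complements.
Because of the copies of $x_1$ and \eqref{eq:sandwich}, a plain and a non-plain solution are at distance greater than $\kappa$, in either order.

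We claim that $(I',B\cup\{q\},\Gamma,\kappa)$ is equivalent to $(I,B,\Gamma,\kappa)$.
Adding $p$ to a winning solution for $I$ and to its replies gives a winning solution for $I'$.
Conversely, a winning solution for $I'$ has a reply to the blocker $\{q\}$, and this reply is plain.
Hence the winning solution and all its replies are plain, and removing $p$ from them wins for $I$.

For two-machine scheduling, use the numbers of $I'$ as processing times, with deadline $2\sigma$.
The admissible job sets for the first machine are exactly the solutions of $I'$.
Both problems have $d=0$, so Lemma~\ref{lem:cost} gives the cost versions.

\subsection{Path Problems}

Here the universe is the set of arcs or edges.

\medskip\noindent\textbf{Directed Hamiltonian path.}
We use the clause gadget from \cite{HU}.
Let $\psi$ have variables $x_1,\dots,x_n$, and take vertices $s_0,\dots,s_n$.
For a clause with literals $\ell_j$, $j\in\Z_r$, where $r\in\{2,3\}$, take vertices $a_j,b_j$ and arcs
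\[
 a_j\to a_{j+1},\qquad a_j\to b_j,\qquad b_{j+1}\to b_j.
\]
Each literal $\ell\in\{x_i,\overline x_i\}$ gets a \emph{lane}.
This is a sequence of new arcs that leads from $s_{i-1}$ to $s_i$ via the clauses containing $\ell$, arriving at $a_j$ and departing from $b_j$ where $\ell=\ell_j$.
Let $f(\ell)$ be the first arc of the lane.
We ask for a Hamiltonian path from $s_0$ to $s_n$.

Fix such a path and a clause, and let $J$ be the set of $j$ for which the path enters $a_j$ by a lane arc.
The gadget is visited, so $J\ne\emptyset$.
Each of its vertices has one predecessor and one successor on the path.
Looking in turn at $a_{j+1}$, $a_j$ and $b_j$, we see that the path uses $a_j\to a_{j+1}$ and $b_{j+1}\to b_j$ if $j+1\notin J$, and uses $a_j\to b_j$ if $j+1\in J$.
So if $j\in J$ and $j'$ is the cyclically next element of $J$, the path runs
\[
 a_j,\ a_{j+1},\ \dots,\ a_{j'-1},\ b_{j'-1},\ \dots,\ b_{j+1},\ b_j
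\]
and leaves on the lane by which it came.
It therefore follows one lane per variable, and the chosen literals satisfy every clause.

Conversely, take a satisfying assignment, and in each clause let $J$ index the true literals.
The displayed segments partition the gadget, and together with the lanes of the true literals they form a Hamiltonian path.
This lift is local, since a literal affects only its lane and at most two gadgets.

\medskip\noindent\textbf{Other Hamiltonian problems and TSP.}
Each of the following steps is an exact embedding.
\begin{itemize}
 \item \emph{Directed cycle.} Add the arc $s_n\to s_0$. It is the only arc into $s_0$, so every Hamiltonian cycle uses it.
 \item \emph{Undirected cycle} \cite{Karp}. Next, replace each vertex $v$ by a path $v^-v^0v^+$, and each arc $v\to w$ by the edge $v^+w^-$. A Hamiltonian cycle uses both edges at every $v^0$, so its other edges correspond to a directed Hamiltonian cycle, and conversely.
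 \item \emph{Undirected path.} Delete the edge $s_n^+s_0^-$ from the undirected graph. Its ends now have degree one, so the Hamiltonian paths are the former Hamiltonian cycles without this edge. (To be precise, this step is an exact embedding of the directed path instance.)
 \item \emph{TSP.} In the undirected cycle instance, give all edges cost $0$, add all missing edges at cost $1$, and use threshold $0$. This instance is tight.
\end{itemize}

\noindent\textbf{Disjoint paths.}
We embed the independent set instance, using a contracted form of the switch of Fortune, Hopcroft and Wyllie \cite{FHW}.
Let $E=\{e_1,\dots,e_m\}$.
Take vertices $a_0,\dots,a_m$, $b_0,\dots,b_m$ and $z_1,\dots,z_\alpha$, and put $z_0=b_m$.
The \emph{switch} of $e_i=vw$ has six vertices of its own, $p_v,q_v,r_v,p_w,q_w,r_w$.
Its arcs are
\[
 a_i\to q_v\to r_v\to a_{i-1},\qquad b_{i-1}\to r_w\to p_v\to b_i,\qquad p_v\to q_v,
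\]
and the same arcs with $v$ and $w$ exchanged.
Each vertex $v\in K_j$ gets a \emph{lane}: new arcs join the arcs $p_v\to q_v$ in the switches of the edges at $v$ into a path from $z_{j-1}$ to $z_j$.
Let $f(v)$ be the first arc of the lane.
We ask for vertex-disjoint paths $P$ from $b_0$ to $z_\alpha$ and $Q$ from $a_m$ to $a_0$.

Suppose that $P$ contains $b_{i-1}$ and $Q$ contains $a_{i-1}$, as is the case for $i=1$.
Name the ends of $e_i$ so that $Q$ enters $a_{i-1}$ from $r_v$.
Disjointness forces the following steps, in this order:
$P$ continues to $r_w$ and then to $p_v$;
$Q$ reached $r_v$ from $q_v$, and $q_v$ from $a_i$;
and $P$ continues to $b_i$.
By induction, both paths cross every switch in this way, and leave only one of its two lane arcs free.

After $z_0$, the path $P$ cannot leave a lane before its end, because all vertices $b_i$ and all $r$-vertices are used up.
So $P$ follows one lane for each clique, and never the lanes of two adjacent vertices.
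These lanes form an independent set of size $\alpha$.

Conversely, given such a set $S$, route the paths through each switch so that the free side belongs to the end in $S$, or to the first end if neither is in $S$.
Then continue $P$ along the lanes of $S$.
This lift is local, since a vertex affects only its lane and at most three switches.
For $k>2$ paths, add $k-2$ isolated arcs, each joining a new terminal pair.
This is an exact embedding.

\end{document}
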